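\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[Motivic equivalence by descent]{Motivic equivalence of semisimple groups by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Clercq's criterion describes motivic equivalence modulo $p$ of $p$-inner semisimple groups in terms of their higher Tits $p$-indices. The known proofs go through Karpenko's description of the indecomposable motivic summands of flag varieties. We give a short proof in which no summand has to be identified. It rests on a descent property: if two flag varieties dominate each other, and their motives are isomorphic over the function field of their product, then their motives are isomorphic over the base field. The proof applies to all semisimple groups. Two examples show that, for outer groups, each flag variety must be considered over its own field of definition.
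\end{abstract}

\maketitle

\section{Introduction}

The Tits index of a semisimple group records which of its flag varieties have a rational point \cite{tits}. The first link between such data and Chow motives is Vishik's criterion \cite[Theorem 4.18]{vishik}: the motive of a quadric of given dimension determines, and is determined by, its Witt indices over all field extensions. De Clercq \cite{dc} extended this to the flag varieties of \emph{$p$-inner} groups, those for which the Galois group acts on the Dynkin diagram through a $p$-group. Motives then have coefficients in $\Fp$, and the Witt indices give way to the \emph{higher Tits $p$-indices}. The purpose of this note is to give a simpler proof of his theorem.

Let $G$ and $G'$ be semisimple groups over a field $F$ which are inner forms of the same quasi-split group, so that they share a Dynkin diagram $\Delta$ with its Galois action. A set of vertices $\Theta\subset\Delta$ has a field of definition $F_\Theta$, and gives flag varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ over $F_\Theta$.

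\begin{defi}\label{def}
The groups $G$ and $G'$ are \emph{motivically equivalent modulo $p$} if, for every $\Theta\subset\Delta$, the $F_\Theta$-varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ have isomorphic motives with coefficients in $\Fp$.
\end{defi}

Theorem \ref{main} states that this holds if and only if $X_{\Theta,G}$ and $X_{\Theta,G'}$ dominate each other modulo $p$ for every $\Theta$, and if and only if $G$ and $G'$ have the same higher Tits $p$-indices. For inner groups $F_\Theta=F$, and these are exactly Theorems 11 and 15 of \cite{dc}. (Numbering and wording refer to the version of July 2015.)

For outer groups, the definitions of \cite{dc} compare the motives only after corestriction to $F$, and the varieties only for Galois-invariant $\Theta$. The principal implication, from indices to motives, follows in that form by corestricting our isomorphisms. With those definitions, however, one direction of each of the two theorems fails for some outer $2$-inner groups. Section \ref{outer} gives the counterexamples, and recovers the original statements in a range of cases that includes the groups treated in the applications of \cite{dc}. That section is not used in the proof of Theorem \ref{main}.

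The proof in \cite{dc} relies on Karpenko's structure theorem \cite[Theorem 3.5]{upper}, \cite[Theorem 1.1]{kouter}, by which every indecomposable summand of the motive of a flag variety of a $p$-inner group is a shifted upper motive. It then uses the isomorphism criterion for upper motives, and counts their multiplicities by means of weighted field extensions. De Clercq and Qu\'eguiner-Mathieu \cite{dq} later replaced this count by a comparison of Tate traces, again starting from the structure theorem. That theorem fails beyond the $p$-inner case \cite[Example 3.3]{kouter}. With Karpenko, they developed a substitute and obtained the criterion for $p'$-inner, $p$-consistent groups \cite{dkq}.

The proof below uses no structure theorem, no upper motives and no Tate traces. Its motivic inputs are the decomposition of isotropic flag varieties and Rost nilpotence, on which the structure theorem itself is built. Everything else is contained in Lemma \ref{lift} and Proposition \ref{descent}. No hypothesis on the Galois action is needed, and in this generality the result appears to be new.

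Several ideas are borrowed. The induction through Levi subgroups is that of \cite{dc}. Attention to the lowest degree in which two motives might differ is common to \cite{dc} and \cite{dq}. The construction in Lemma \ref{lift}, which spreads out a cycle and pulls it back along a diagonal, is adapted from a step in Karpenko's proof of the structure theorem \cite[\S4]{kouter}; see also the going-down theorem in \cite{goingdown}. Our contribution is to apply this construction to an isomorphism between the two motives, once their common summands have been cancelled.

Sections 2 to 4 recall standard material. Section 5 establishes the descent property, and Section 6 deduces the theorem.

\section{Isotropy, domination modulo $p$}

We fix a prime $p$ and write $\Ch$ for Chow groups with coefficients in $\Fp$. Varieties are smooth and projective. A variety is \emph{$p$-isotropic} if it has a point over an extension of degree prime to $p$, or equivalently a zero-cycle of degree prime to $p$. A product is $p$-isotropic if and only if its factors are.

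If $T$ is connected, restriction to the generic fibre
\begin{equation}\label{spread}
\Ch_{j+\dim T}(T\times Z)\longrightarrow \Ch_j(Z_{F(T)})
\end{equation}
is surjective, as one sees by taking closures of cycles.

Let $X$ be connected. The \emph{multiplicity} $\mult(\rho)\in\Fp$ of a correspondence $\rho\in\Ch_{\dim X}(X\times Y)$ is the degree of its restriction to $Y_{F(X)}$. We say that $X$ \emph{dominates} $Y$ if some $\rho$ has multiplicity $1$. By \eqref{spread}, this means that $Y_{F(X)}$ is $p$-isotropic. Two connected varieties are \emph{equivalent modulo $p$} if each dominates the other. They are then $p$-isotropic over the same extensions of $F$, because $\rho$ multiplies degrees of zero-cycles by $\mult(\rho)$.

\section{Tits $p$-indices, Levi subgroups}

Let $G$ be a semisimple group over $F$. The absolute Galois group acts on its Dynkin diagram $\Delta$ by the $*$-action. For $\Theta\subset\Delta$, let $F_\Theta\subset F_{\sep}$ be the fixed field of the stabilizer of $\Theta$. Every extension $E/F$ is tacitly equipped with an embedding $F_{\sep}\subset E_{\sep}$, so that $\Theta$ is invariant over $E$ exactly when $F_\Theta\subset E$.

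The \emph{flag variety} $X_{\Theta,G}$ is the $F_\Theta$-variety of parabolic subgroups of type $\Theta$, with the convention that Borel subgroups have type $\Delta$. It is geometrically connected. We use two classical facts \cite{boreltits,tits}, in which $\delta_0(G)\subset\Delta$ is the union of the distinguished orbits of the Tits index.

\begin{itemize}
\item[(T1)] For invariant $\Theta$, the variety $X_{\Theta,G}$ has a rational point if and only if $\Theta\subset\delta_0(G)$.
\item[(T2)] In that case, let $G_\Theta$ be the derived group of a Levi subgroup of a parabolic subgroup of type $\Theta$. Its diagram is $\Delta\setminus\Theta$ with the induced $*$-action, and $\delta_0(G_\Theta)=\delta_0(G)\setminus\Theta$.
\end{itemize}

\begin{defi}[\cite{dc}]
The \emph{Tits $p$-index} $\delta_0^p(G)$ is the union of the Galois orbits $O\subset\Delta$ such that $X_{O,G}$ is $p$-isotropic. The \emph{higher Tits $p$-index} is the family of the sets $\delta_0^p(G_E)$, for all extensions $E/F$.
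\end{defi}

\begin{lem}\label{index}
Let $\Theta\subset\Delta$ be invariant.
\begin{itemize}
\item[(a)] $X_{\Theta,G}$ is $p$-isotropic if and only if $\Theta\subset\delta_0^p(G)$.
\item[(b)] If $X_{\Theta,G}$ has a rational point, then $\delta_0^p((G_\Theta)_E)=\delta_0^p(G_E)\setminus\Theta$ for every $E/F$.
\end{itemize}
\end{lem}

\begin{proof}
By (T1), the varieties $X_{\Theta,G}$ and $\prod_{O\subset\Theta}X_{O,G}$ have points over the same fields. This gives (a). If $O\subset\Delta\setminus\Theta$ is an orbit over $E$, then by (T1) and (T2) the varieties $X_{O,(G_\Theta)_E}$ and $X_{O,G_E}$ have points over the same extensions of $E$. This gives (b).
\end{proof}

\section{Motives, nilpotence}

We use covariant Chow motives with coefficients in $\Fp$, as in \cite[\S64]{ekm}. Thus $\Hom(M(X),M(Y))=\Ch_{\dim X}(X\times Y)$ for connected $X$. In particular $\Hom(M(X),\Fp)$ is the line spanned by the structure morphism $\varepsilon_X$, and every $\rho:M(X)\to M(Y)$ satisfies
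\begin{equation}\label{mult}
\varepsilon_Y\circ\rho=\mult(\rho)\,\varepsilon_X .
\end{equation}
Hence \emph{connected varieties with isomorphic motives are equivalent modulo $p$}. Tate shifts are written $[i]$. For a finite separable extension $L/F$, viewing $L$-varieties as $F$-varieties defines the corestriction functor $\cores_{L/F}$ on motives \cite[\S3]{kouter}.

Let $\bar F$ be an algebraic closure of $F$. The following three results hold for every flag variety $X=X_{\Theta,G}$ over $F$, with no assumption on the semisimple group $G$.

\begin{itemize}
\item[(M1)] $M(X_{\bar F})$ is a finite sum of Tate motives \cite{kock}.
\item[(M2)] (Rost nilpotence.) An endomorphism of $M(X)$ which vanishes over $\bar F$ is nilpotent. See \cite[Theorem 8.2]{cgm}, and \cite[Theorem 2.1]{kouter} for arbitrary coefficients.
\item[(M3)] If $X$ has a rational point, then
\[
M(X)\simeq\bigoplus_w\cores_{F_w/F}M\bigl((X_{\Theta_w,G_\Theta})_{F_w}\bigr)[\ell(w)],
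\]
where the index set, the subsets $\Theta_w\subset\Delta\setminus\Theta$, the fields $F_w\supset F_{\Theta_w}$ and the integers $\ell(w)$ depend only on $\Delta$, its $*$-action and $\Theta$. See \cite[\S7]{cgm} or \cite[Theorem 7.4]{brosnan}.
\end{itemize}

Explicitly, put $J=\Delta\setminus\Theta$ and let $W$ be the Weyl group. In (M3), $w$ runs over the shortest representatives of $W_J\backslash W/W_J$, taken up to the $*$-action. The field $F_w$ is the field of definition of $w$, the integer $\ell(w)$ is its length, and $\Theta_w$ consists of the $\alpha\in J$ for which $w^{-1}\alpha$ is not in the span of $J$.

For a summand $M$ of the motive of a flag variety, put $V_i(M)=\Ch_i(M_{\bar F})$. By (M1), the graded vector space $V(M)$ is finite and satisfies $V(M\otimes N)=V(M)\otimes V(N)$. It does not change when $\bar F$ is enlarged, so we identify $V(M_K)$ with $V(M)$ for any extension $K/F$. For a flag variety $T$, the space $V(M(T))$ vanishes in negative degrees, and in degree $0$ it is spanned by the common class $\pt$ of all rational points.

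The next lemma is well known \cite{cm}, \cite[\S2]{upper}. We recall its proof.

\begin{lem}\label{ks}
Let $M$ be a summand of the motive of a flag variety.
\begin{itemize}
\item[(a)] If $V(M)=0$, then $M=0$.
\item[(b)] Every endomorphism of $M$ has an idempotent positive power.
\item[(c)] If $N$ and $P$ are also such summands and $P\oplus M\simeq P\oplus N$, then $M\simeq N$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), the projector defining $M$ is nilpotent by (M1) and (M2), hence zero. Since $\End(M_{\bar F})$ is finite, (M2) also shows that every endomorphism of $M$ has a positive power $b$ with $b^2-b$ nilpotent. Then $b^{2p^k}-b^{p^k}=(b^2-b)^{p^k}=0$ for large $k$, which gives (b). By (a), the motives $M$, $N$, $P$ are finite sums of indecomposable ones. By (b), an endomorphism of an indecomposable one is nilpotent or invertible, so its endomorphism ring is local. The Krull--Schmidt theorem gives (c).
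\end{proof}

\section{Descent of isomorphisms}

A morphism defined over a function field does not descend in general. Under a domination hypothesis, however, its action in the lowest degree does.

\begin{lem}\label{lift}
Let $X$, $Y$, $T$ be flag varieties over $F$ such that $X$ dominates $T$, and put $K=F(T)$. Let $M$ and $N$ be summands of $M(X)$ and $M(Y)$, and let $i$ be an integer with $V_j(M)=0$ for all $j<i$. For every morphism $u:M_K\to N_K$, there is a morphism $f:M\to N$ over $F$ which agrees with $u$ on $V_i(M)$.
\end{lem}

\begin{proof}
View $u$ as a cycle on $(X\times Y)_K$ and lift it to $X\times T\times Y$ by \eqref{spread}. Composing with the inclusion of $M$ and the projection onto $N$, we get a morphism $\tilde u:M\otimes M(T)\to N$ over $F$. It satisfies $\tilde u_K\circ(\id\otimes\eta)=u$, where $\eta\in T(K)$ is the generic point. The class of $\eta$ is $\pt$, so
\[
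\tilde u(x\otimes\pt)=u(x)\qquad\text{for all }x\in V(M).
\]

Choose $\rho:M(X)\to M(T)$ of multiplicity $1$, let $\pi:M(X)\to M$ be the projection, and consider the composite
\[
s:\ M\longrightarrow M(X)\xrightarrow{\ \mathrm{diag}\ }M(X)\otimes M(X)\xrightarrow{\ \pi\otimes\rho\ }M\otimes M(T).
\]
We have $\varepsilon_T\circ\rho=\varepsilon_X$ by \eqref{mult}, hence $(\id\otimes\varepsilon_T)\circ s=\id_M$. The assumption on $i$ gives $V_i(M\otimes M(T))=V_i(M)\otimes\pt$. Together these force $s(x)=x\otimes\pt$ for all $x\in V_i(M)$. So $f=\tilde u\circ s$ has the required property.
\end{proof}

\begin{prop}\label{descent}
Let $X$ and $Y$ be flag varieties over $F$ which are equivalent modulo $p$, and put $K=F(X\times Y)$. If $M(X_K)\simeq M(Y_K)$, then $M(X)\simeq M(Y)$.
\end{prop}

\begin{proof}
Write $M(X)\simeq P\oplus M$ and $M(Y)\simeq P\oplus N$ with $\dim V(P)$ as large as possible. By Lemma \ref{ks}(a), the motives $M$ and $N$ have no common nonzero summand. By Lemma \ref{ks}(c) over $K$, there is an isomorphism $u:M_K\to N_K$. In particular $V(M)\simeq V(N)$ as graded spaces.

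Suppose that these spaces are nonzero, and let $i$ be their lowest nonzero degree. Both $X$ and $Y$ dominate the flag variety $T=X\times Y$. Lemma \ref{lift}, applied to $u$ and to $u^{-1}$, gives $f:M\to N$ and $g:N\to M$ such that $gf$ is the identity on $V_i(M)$. By Lemma \ref{ks}(b), some positive power of $gf$ is idempotent. This idempotent is nonzero and factors through $N$, so its image is a nonzero summand of both $M$ and $N$. This is a contradiction.

Hence $V(M)=V(N)=0$. So $M=N=0$ and $M(X)\simeq P\simeq M(Y)$.
\end{proof}

\section{Motivic equivalence and higher Tits indices}

We now combine descent with the decomposition (M3). Passing to Levi subgroups requires a field extension, so the induction runs over all base fields at once.

\begin{thm}\label{main}
Let $p$ be a prime, and let $G$ and $G'$ be semisimple groups over a field $F$ whose Dynkin diagrams are identified with the same diagram $\Delta$, compatibly with the $*$-actions. The following conditions are equivalent.
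\begin{itemize}
\item[(1)] $G$ and $G'$ are motivically equivalent modulo $p$.
\item[(2)] For every $\Theta\subset\Delta$, the $F_\Theta$-varieties $X_{\Theta,G}$ and $X_{\Theta,G'}$ are equivalent modulo $p$.
\item[(3)] $\delta_0^p(G_E)=\delta_0^p(G'_E)$ for every field extension $E/F$.
\end{itemize}
\end{thm}

\begin{proof}
Condition (1) implies condition (2), since connected varieties with isomorphic motives are equivalent modulo $p$.

Assume condition (2), and let $O\subset\Delta$ be an orbit over an extension $E/F$. Then $F_O\subset E$. The equivalent varieties $X_{O,G}$ and $X_{O,G'}$ are either both $p$-isotropic over $E$ or both not. This gives (3).

We prove that (3) implies (1) by induction on the number of vertices of $\Delta$. Fix $\Theta\subset\Delta$, and put $X=X_{\Theta,G}$ and $X'=X_{\Theta,G'}$. If $\Theta$ is empty, both varieties are points; this also settles the case of the empty diagram. Let $\Theta$ be nonempty. Condition (3) persists over extensions, so we may assume $F_\Theta=F$.

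The variety $X$ has a point over $F(X)$. By (3) and Lemma \ref{index}(a), the variety $X'$ is $p$-isotropic over $F(X)$. The same holds with the roles reversed, so $X$ and $X'$ are equivalent modulo $p$.

Both varieties have points over $K=F(X\times X')$. The groups $(G_K)_\Theta$ and $(G'_K)_\Theta$ have the same diagram $\Delta\setminus\Theta$ with the same $*$-action, and they satisfy (3) by Lemma \ref{index}(b). By induction they are motivically equivalent modulo $p$. The decompositions (M3) of $M(X_K)$ and $M(X'_K)$ are therefore isomorphic term by term. Proposition \ref{descent} gives $M(X)\simeq M(X')$.
\end{proof}

\section{Outer groups, corestriction and examples}\label{outer}

The \emph{standard motive} of \cite{dc} is $M_{\Theta,G}=\cores_{F_\Theta/F}M(X_{\Theta,G})$. In place of conditions (1) and (2) of Theorem \ref{main}, that paper uses the following.
\begin{itemize}
\item[$(1')$] $M_{\Theta,G}\simeq M_{\Theta,G'}$ for every $\Theta\subset\Delta$.
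\item[$(2')$] $X_{\Theta,G}$ and $X_{\Theta,G'}$ are equivalent modulo $p$ for every invariant $\Theta\subset\Delta$.
\end{itemize}
For $p$-inner groups, its Theorem 11 asserts $(1')\Leftrightarrow(2')$, and its Theorem 15 asserts $(1')\Leftrightarrow(3)$. Let $\Gamma$ be the image of the Galois group of $F$ in the automorphism group of $\Delta$. Subsets which are conjugate under $\Gamma$ have isomorphic standard motives.

\begin{prop}\label{compare}
Let $G$ and $G'$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] One always has $(3)\Rightarrow(1')\Rightarrow(2')$.
\item[(b)] If all the sets $\delta_0^p(G_E)$ and $\delta_0^p(G'_E)$ are $\Gamma$-stable, these three conditions are equivalent.
\item[(c)] If the groups are $p$-inner and $(1')$ holds, then $\delta_0^p(G_E)$ and $\delta_0^p(G'_E)$ are conjugate under $\Gamma$ for every $E/F$.
\item[(d)] If the groups are $p$-inner and absolutely simple and $(1')$ holds, then $(3)$ holds after composing the identification of the diagrams with an element of $\Gamma$.
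\end{itemize}
\end{prop}

The hypothesis of (b) is trivially satisfied by inner groups. It holds for special orthogonal groups of quadratic forms, where a nontrivial element of $\Gamma$ is induced by a reflection. It also holds in types ${}^2A_n$, ${}^2D_{2n+1}$ and ${}^2E_6$, where $\Gamma$ is generated by the opposition involution, which preserves every Tits index \cite{tits}.

\begin{proof}
(a) Corestrict the isomorphisms given by Theorem \ref{main} to obtain $(1')$. For invariant $\Theta$ we have $M_{\Theta,G}=M(X_{\Theta,G})$, so $(1')$ implies $(2')$.

(b) Apply $(2')$ to $\Theta=\delta_0^p(G_E)$. Lemma \ref{index}(a) gives $\Theta\subset\delta_0^p(G'_E)$, and the other inclusion follows by symmetry.

(c) Let $Z$ be $X_{\Theta,G}$ viewed as an $F$-variety. The components of $Z_E$ are the varieties $X_{\Psi,G_E}$ viewed over $E$, for $\Psi$ conjugate to $\Theta$ under $\Gamma$. The degrees $[E_\Psi:E]$ are powers of $p$. So $Z_E$ is $p$-isotropic if and only if $\delta_0^p(G_E)$ contains a conjugate of $\Theta$ which is invariant over $E$. By $(1')$, this property holds for $G$ if and only if it holds for $G'$. Taking $\Theta=\delta_0^p(G_E)$ and then $\Theta=\delta_0^p(G'_E)$, we see that each of these finite sets contains a conjugate of the other.

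(d) By (b), we may assume that the type is $D_n$ and that $\Gamma$ has order $p$. Exactly one orbit $O$ is not a single vertex. Its vertices have a common field of definition $L$. For $\alpha\in O$, write $X_\alpha$ and $X'_\alpha$ for the two $L$-varieties of type $\{\alpha\}$.

Fix $\alpha\in O$. The proof of (c), with $\Theta=\{\alpha\}$ and $E=L(X_\alpha)$, shows that $X_\alpha$ dominates a conjugate of $X'_\alpha$. After changing the identification, which does not affect $(1')$, it dominates $X'_\alpha$. Likewise $X'_\alpha$ dominates $X_{\gamma\alpha}$ for some $\gamma\in\Gamma$. Thus $X_\alpha$ dominates $X_{\gamma\alpha}$. Conjugating this relation by the powers of $\gamma$ shows that $X_{\gamma\alpha}$ dominates $X_\alpha$. So $X_\alpha$ and $X'_\alpha$ are equivalent modulo $p$, and by conjugation this holds for every vertex of $O$. An orbit over an extension of $F$ is either $\Gamma$-stable or a vertex of $O$. Together with $(2')$, this gives (3).
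\end{proof}

In general, neither implication in (a) can be reversed, even for $p$-inner groups and even if the identification of the diagrams may be changed. In both examples below, $F=\mathbb{Q}$, $p=2$ and the groups are $2$-inner. We write $R_{L/F}$ for Weil restriction. We use Witt's theorem that the function field of the conic of a quaternion algebra $Q$ splits only the Brauer classes $0$ and $[Q]$.

\subsection{Special linear groups}
Here $(2')$ holds and $(1')$ fails.

Let $L/F$ be a Galois extension of degree $4$ with group $\Gamma$. Let $Q$ be a quaternion algebra over $L$ ramified at exactly two places, which lie over distinct totally split primes. The four conjugates of $[Q]$ are linearly independent over $\mathbb{F}_2$. Let $Q'$ be the quaternion algebra with $[Q']=\sum_{\gamma\neq1}[{}^\gamma Q]$. Then also $[Q]=\sum_{\gamma\ne1}[{}^\gamma Q']$. Put
\[
G=R_{L/F}\SL_1(Q),\qquad G'=R_{L/F}\SL_1(Q').
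\]

The only nonempty invariant subset of the diagram is $\Delta$. The variety $X_{\Delta,G}$ has an $E$-point if and only if $E\otimes_FL$ splits $Q$. In that case $E\otimes_FL$ splits all conjugates of $Q$, hence $Q'$. The converse is symmetric, so $(2')$ holds.

For a single vertex, the standard motives are those of the conics $C$ and $C'$ of $Q$ and $Q'$, viewed over $F$. The first $F$-variety has a point over $L(C)$. The second is not $2$-isotropic over $L(C)$, since this field splits no conjugate of $Q'$. So $(1')$ fails for every identification of the diagrams.

\subsection{Orthogonal groups}
Here $(1')$ holds and (3) fails.

Let $L=\mathbb{Q}(\sqrt2)$, with nontrivial automorphism $\sigma$. Let $Q$ be the quaternion algebra over $L$ ramified at both real places, at one of the two places over $7$, and at one of the two places over $17$. Then ${}^\sigma Q\not\simeq Q$. Write $C$ for its conic and $n=\langle1\rangle\perp n'$ for its norm form, and put
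\[
q_\pm=n\perp\langle\pm\sqrt2\rangle,\qquad
\varphi_\pm=n\otimes\langle1,\pm\sqrt2\rangle,\qquad
G_\pm=R_{L/F}\SO(q_\pm).
\]
The diagram consists of two copies of $B_2$, indexed by the embeddings of $L$. Three-fold Pfister forms over a number field are determined by their signatures, so ${}^\sigma\varphi_\pm\simeq\varphi_\mp$. Consequently, an extension of $L$ which splits $Q$ or ${}^\sigma Q$ makes both forms $\varphi_\pm$ hyperbolic.

We first check $(1')$. Suppose that $\Theta$ is a single vertex corresponding to isotropic lines. By Rost's decomposition \cite[\S4]{rost}, the quadric of $q_\pm$ has motive $\mathcal R_\pm\oplus M(C)[1]$, where the Rost motive $\mathcal R_\pm$ depends only on $\varphi_\pm$. The motives $\mathcal R_+$ and $\mathcal R_-$ are conjugate under $\sigma$, so they have isomorphic corestrictions. Hence $M_{\Theta,G_+}\simeq M_{\Theta,G_-}$.

Let $\Theta$ be any other nonempty subset, and let $E\supset F_\Theta$ be a field over which one of the two varieties $X_{\Theta,G_\pm}$ has a point. We claim that both forms $\varphi_\pm$ are hyperbolic over $E\otimes_FL$. If $\Theta$ is invariant, one of the forms $q_\pm$ is isotropic over $E\otimes_FL$. The Pfister form containing it is then hyperbolic, and applying $\id\otimes\sigma$ shows that the other is too. If $\Theta$ is not invariant, then $E\supset L$ and $\Theta$ contains a vertex corresponding to isotropic planes. Then $n$ or ${}^\sigma n$ is isotropic over $E$, so $E$ splits $Q$ or ${}^\sigma Q$. This proves the claim.

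Since $\varphi_\pm\simeq q_\pm\perp(\pm\sqrt2)\,n'$, the claim gives $q_-\simeq-q_+$ over $E\otimes_FL$. The two varieties $X_{\Theta,G_\pm}$ are thus isomorphic over $E$. Taking for $E$ the function field of either variety shows that they are equivalent modulo $2$. Taking the function field of their product, Proposition \ref{descent} shows that their motives are isomorphic over $F_\Theta$. So $(1')$ holds.

Finally, there are only two identifications of the diagrams. The given one violates (3) over $\mathbb{R}$: for the embedding with $\sqrt2>0$, the form $q_+$ is definite and $q_-$ is isotropic. The other one exchanges the two components, and violates (3) over $L(C)$. Indeed, $q_+$ has an isotropic plane over $L(C)$, while ${}^\sigma q_-$ has none over any odd degree extension of $L(C)$, because ${}^\sigma Q$ remains a division algebra there.

\end{document}
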